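\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Recolouring at Reed's Bound:\\ $K_4$-Free Odd-Hole-Free Graphs and Perfect Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonamy, Kaiser and Legrand-Duchesne conjectured that the $k$-colourings of an odd-hole-free graph are all Kempe equivalent whenever $k\ge\lceil(\omega+\Delta+1)/2\rceil$. De Meyer, Legrand-Duchesne, Le\'on, Planken and Tamitegama proved this with one extra colour. We remove the extra colour for all $K_4$-free odd-hole-free graphs, and for all perfect graphs. In the first class this gives the exact threshold: for every $k\ge3$, maximum degree at most $2k-4$ suffices and maximum degree $2k-3$ does not. For perfect graphs, the number of Kempe changes is linear in the size of the graph, and the bound is attained for every clique number at least three.

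For arbitrary odd-hole-free graphs, we prove the conjecture, in a local form, when $\omega+\Delta$ is even.
\end{abstract}

\section{Introduction}

Every graph satisfies $\omega(G)\le\chi(G)\le\Delta(G)+1$, and Reed's conjecture~\cite{Reed} predicts that $\chi(G)$ never exceeds the rounded-up midpoint of this interval. King~\cite{King} proposed the stronger bound $\chi(G)\le f(G)$, where
\[
f(G)=\max_{v\in V(G)}\left\lceil\frac{\omega(v)+\deg(v)+1}{2}\right\rceil
\]
and $\omega(v)$ is the largest size of a clique through $v$. Aravind, Karthick and Subramanian~\cite{AKS} established this bound for \emph{odd-hole-free} graphs, those with no induced cycle of odd length at least five.

\subsection{Recolouring odd-hole-free graphs}

A \emph{Kempe chain} of a colouring is a component of the subgraph induced by two colour classes, and a \emph{Kempe change} exchanges the two colours on one chain. Colourings joined by a sequence of Kempe changes are \emph{Kempe equivalent}. A graph is \emph{$k$-recolourable} if any two of its $k$-colourings are Kempe equivalent.

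\begin{conjecture}[Bonamy, Kaiser and Legrand-Duchesne~\cite{Leg}]\label{conj}
An odd-hole-free graph $G$ is $k$-recolourable whenever $k\ge\lceil(\omega(G)+\Delta(G)+1)/2\rceil$.
\end{conjecture}

As reported in~\cite{DLLPT}, the authors of the conjecture proved $k$-recolourability for $k>\lceil(\chi(G)+\Delta(G)+1)/2\rceil$. For perfect graphs this misses only the case of equality. The closest earlier result is the following.

\begin{theorem}[De Meyer, Legrand-Duchesne, Le\'on, Planken and Tamitegama~\cite{DLLPT}]\label{thm:old}
If each odd hole of $G$ has a vertex of degree at most $f(G)$, then $G$ is $k$-recolourable for every $k>f(G)$.
\end{theorem}

It helps to remove the rounding. Conjecture~\ref{conj} asks for $k$-recolourability when $\omega+\Delta\le2k-1$. Theorem~\ref{thm:old} gives it when $\omega+\Delta\le2k-3$, and the examples in~\cite{DLLPT} show that it can fail when $\omega+\Delta=2k+1$. Our main result reaches the conjectured bound in two classes.

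\begin{theorem}\label{thm:main}
Let $G$ be an odd-hole-free graph.
\begin{enumerate}
\item[(i)] If $G$ is $K_4$-free, $k\ge3$, and every vertex lying in a triangle has degree at most $2k-4$, then $G$ is $k$-recolourable.
\item[(ii)] If $k\ge\lceil(\chi(G)+\Delta(G)+1)/2\rceil$, then any two $k$-colourings of $G$ are joined by at most $6|E(G)|+2|V(G)|$ Kempe changes.
\end{enumerate}
In particular, Conjecture~\ref{conj} holds for $K_4$-free graphs and for perfect graphs.
\end{theorem}

Since bipartite graphs are $k$-recolourable for all $k$, part (i) even gives the local bound $k\ge f(G)$ for $K_4$-free graphs. Neither part can be improved by a single unit of degree.

\begin{theorem}\label{thm:tight}
Suppose that $m=3$ and $k\ge3$, or that $m\ge3$ and $k=\binom m2$. Then some perfect graph $G$ with $\omega(G)=m$ and $\omega(G)+\Delta(G)=2k$ is not $k$-recolourable.
\end{theorem}

Our last result strengthens Theorem~\ref{thm:old} with no restriction on cliques or perfection.

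\begin{theorem}\label{thm:even}
Let $G$ be a graph with $\omega(v)+\deg(v)\le2k-2$ for every vertex $v$. If each odd hole of $G$ has a vertex of degree less than $k$, then $G$ is $k$-recolourable. In particular, Conjecture~\ref{conj} holds when $\omega(G)+\Delta(G)$ is even.
\end{theorem}

\subsection{Summary}

The table lists the values of $\omega+\Delta$ that force $k$-recolourability, and those at which it can fail.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Odd-hole-free graphs & with $\omega=3$ & perfect & all\\
\hline
Sufficient, by \cite{DLLPT} & $\le2k-3$ & $\le2k-3$ & $\le2k-3$\\
Sufficient, by this paper & $\le2k-1$ & $\le2k-1$ & $\le2k-2$\\
Can fail, by Theorem~\ref{thm:tight} & $2k$ & $2k$ & $2k$\\
\hline
\end{tabular}
\end{center}
We do not prove Conjecture~\ref{conj} in full. Our arguments leave out the imperfect graphs with $\omega\ge4$ and $\omega+\Delta=2k-1$.

Theorem~\ref{thm:old} is proved by lifting a recolouring sequence one vertex at a time, and our proof of Theorem~\ref{thm:even} refines that strategy. For Theorem~\ref{thm:main} we instead gain control of one whole colour class and then delete it. Section~\ref{sec:prel} collects the tools. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:k4} and~\ref{sec:perfect}, Theorem~\ref{thm:even} in Section~\ref{sec:even}, and Theorem~\ref{thm:tight} in Section~\ref{sec:frozen}.

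\section{Preliminaries}\label{sec:prel}

A $k$-colouring is a proper colouring with colours from $[k]=\{1,\dots,k\}$. Giving a vertex a colour absent from its neighbourhood is a Kempe change. We write $G\setminus S$ for the graph obtained by deleting $S$.

Let $\gamma$ be a colouring of $G$ or of $G\setminus v$. A neighbour of $v$ is \emph{solo} if no other neighbour of $v$ has its colour. If $p$ given colours all appear on $N(v)$, on at most $d$ vertices in total, then at least $2p-d$ of these vertices are solo. A pair $\{a,b\}$ of colours is \emph{loose at $v$} if no edge inside $N(v)$ has its ends coloured $a$ and $b$. For example, the colours of two non-adjacent solo neighbours form a loose pair, and so do any two colours of which one is absent from $N(v)$.

The count above and the next observation are standard for this class; see~\cite{CLLZ,DLLPT}.

\begin{lemma}\label{lem:loose}
Let $G$ be odd-hole-free, and let $\{a,b\}$ be loose at $v$ in a colouring of $G\setminus v$. Then no $\{a,b\}$-Kempe chain of $G\setminus v$ contains both a neighbour of $v$ coloured $a$ and a neighbour of $v$ coloured $b$.
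\end{lemma}
\begin{proof}
Otherwise take a shortest $\{a,b\}$-coloured path between two such neighbours. It is induced, has odd length at least three, and has no neighbour of $v$ in its interior. Adding $v$ gives an odd hole.
\end{proof}

Thus, if $v$ has a colour outside the loose pair $\{a,b\}$, we may swap all $\{a,b\}$-chains containing a neighbour of $v$ coloured $a$, and then give $v$ colour $a$. We call this \emph{recolouring $v$ through $\{a,b\}$}. It takes two Kempe changes if $a$ is the colour of a solo neighbour. Apart from $v$, only vertices coloured $a$ or $b$ are affected.

Both parts of Theorem~\ref{thm:main} rest on the following lemma, which also uses the degree of a \emph{neighbour} of the vertex to be recoloured.

\begin{lemma}\label{lem:exchange}
Let $\gamma$ be a $k$-colouring of an odd-hole-free graph, let $\gamma(x)=k$, and let $y$ be a solo neighbour of $x$ with $\omega(y)+\deg(y)\le2k-1$. Then either $\{x,y\}$ is a Kempe chain, or at most three Kempe changes lead to a colouring in which the class of colour $k$ is $\gamma^{-1}(k)\setminus\{x\}$.
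\end{lemma}
\begin{proof}
Let $a=\gamma(y)$. If some colour $c\notin\{a,k\}$ appears on no common neighbour of $x$ and $y$, then $\{a,c\}$ is loose at $x$, and we recolour $x$ through it. So assume that each of these $k-2$ colours appears on a common neighbour. Assume also that $\{x,y\}$ is not a Kempe chain, so that $y$ has at least two neighbours coloured $k$.

Let $S$ be the set of solo neighbours of $y$. Their colours lie outside $\{a,k\}$, so they are all adjacent to $x$, and
\[
|S|\ge2(k-2)-(\deg(y)-2)\ge\omega(y)-1.
\]
The set $S\cup\{x,y\}$ is too large to be a clique, so two vertices of $S$ are non-adjacent. Recolour $y$ through the pair of their colours, and then give $x$ colour $a$.
\end{proof}

Two non-adjacent vertices $u,w$ form an \emph{even pair} if every induced path between them has even length. Identifying them gives the \emph{contraction} $G/uw$. The following facts are known: see~\cite{LVM} for (a), \cite{Ber} for (b), \cite{FU} for (c), and~\cite{LVM,Moh} for (d). We recall the short arguments for the last three.

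\begin{lemma}\label{lem:known}
Let $G$ be a graph.
\begin{enumerate}
\item[(a)] If $\deg(v)<k$ and $G\setminus v$ is $k$-recolourable, then so is $G$.
\item[(b)] If $u,w$ is an even pair and $G/uw$ is $k$-recolourable, then so is $G$.
\item[(c)] Contracting an even pair preserves being $K_4$-free and being odd-hole-free.
\item[(d)] If $G=G_1\cup G_2$, where $G_1\cap G_2$ is a clique (possibly empty) and both $G_i$ are $k$-recolourable, then so is $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (b), if $u$ and $w$ have different colours, then no Kempe chain contains both, so one change makes their colours equal. A Kempe change in $G/uw$ amounts to at most two in $G$.

For (c), consider a clique or odd hole of $G/uw$ through the new vertex. If its neighbours there are all adjacent to $u$, or all adjacent to $w$, then $G$ has the same subgraph. Otherwise $G$ has an odd induced path from $u$ to $w$.

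For (d), let $C=G_1\cap G_2$. Each Kempe chain of $G$ meets $G_i$ in at most one chain of $G_i$, so we can make two given colourings agree on $G_1$. Next follow a recolouring sequence for $G_2$. Whenever a chain meets $C$, exchange its two colours throughout $G_1$ as well. In the end the colourings agree on $G_2$, and differ on $G_1$ by a permutation fixing the colours of $C$. This permutation can be undone by Kempe changes in $G_1\setminus C$.
\end{proof}

A \emph{prism} consists of two disjoint triangles joined by three disjoint paths, with no further edges. An \emph{antihole} is the complement of an induced cycle. A graph is \emph{Artemis} if it has no odd hole, no antihole on at least five vertices, and no induced prism. Maffray and Trotignon~\cite{MT} proved that every Artemis graph can be turned into a clique by successive contractions of even pairs. With Lemma~\ref{lem:known}(b), this gives the following.

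\begin{lemma}\label{lem:artemis}
Artemis graphs, and in particular bipartite graphs, are $k$-recolourable for every $k$.
\end{lemma}

\section{Recolourability of $K_4$-free graphs}\label{sec:k4}

We derive Theorem~\ref{thm:main}(i) from two lemmas, proved in Subsections~\ref{ssec:free} and~\ref{ssec:stable}. The first empties a colour class. The second tells us what to put in it, and needs no bound on the degrees.

\begin{lemma}\label{lem:free}
Let $k\ge4$, and let $G$ be a connected $K_4$-free odd-hole-free graph in which every vertex lying in a triangle has degree at most $2k-4$. Unless $k=4$ and $G$ is $4$-regular, every $k$-colouring of $G$ is Kempe equivalent to one that does not use colour $k$.
\end{lemma}

\begin{lemma}\label{lem:stable}
Every $K_4$-free odd-hole-free graph $G$ has a stable set $I$ such that $G\setminus I$ is $q$-recolourable for every $q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
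We may assume that $G$ is connected. If $k=3$, then $G$ is either a triangle or triangle-free. In the latter case it is bipartite, as it has no odd hole, so Lemma~\ref{lem:artemis} applies in both cases. If $k=4$ and $G$ is $4$-regular, we use the theorem of Bonamy, Bousquet, Feghali and Johnson~\cite{BBFJ}: for $k\ge4$, every connected non-complete $k$-regular graph is $k$-recolourable.

In all other cases, take two $k$-colourings and remove colour $k$ from both by Lemma~\ref{lem:free}. Then give colour $k$ to the set $I$ of Lemma~\ref{lem:stable}, one vertex at a time. The resulting $(k-1)$-colourings of $G\setminus I$ are Kempe equivalent. The changes joining them avoid colour $k$, so they are Kempe changes of $G$.
\end{proof}

\subsection{Freeing a colour}\label{ssec:free}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
Fix a Kempe equivalence class, and call a colouring in it \emph{minimal} if it has as few vertices of colour $k$ as possible. Suppose that this number is positive. A \emph{token} is a vertex that has colour $k$ in some minimal colouring.

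\begin{claim}\label{cl:mates}
Let $x$ have colour $k$ in a minimal colouring. Then $\deg(x)=2k-4$, and $x$ has exactly two solo neighbours $y,z$, which are adjacent. The sets $A=N(x)\cap N(z)$ and $B=N(x)\cap N(y)$ are stable and partition $N(x)$. Each of the other $k-3$ colours of $[k-1]$ appears once in $A$ and once in $B$. Finally, the pair $\{y,z\}$ depends only on $G$ and $x$.
\end{claim}
\begin{poc}
By minimality, no pair of colours from $[k-1]$ is loose at $x$. Hence all these colours appear on $N(x)$, the solo neighbours form a clique, and $x$ lies in a triangle. As $\deg(x)\le2k-4$, there are at least two solo neighbours. As $G$ is $K_4$-free, there are exactly two, and so every other colour of $[k-1]$ appears exactly twice.

Each such colour appears on a neighbour of $y$ in $N(x)$ and on a neighbour of $z$ in $N(x)$, since no pair is loose. These two vertices are distinct, and $A$ and $B$ are stable, because $G$ is $K_4$-free.

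Each of $y,z$ has $k-2$ neighbours in $N(x)$. Any other vertex of $N(x)$ has fewer, since it is not adjacent to the vertex of its own colour on the opposite side. This identifies $\{y,z\}$ without reference to the colouring.
\end{poc}

Call $y$ and $z$ the \emph{mates} of $x$. They lie in a triangle, so by Lemma~\ref{lem:exchange} and minimality, both $\{x,y\}$ and $\{x,z\}$ are Kempe chains. Swapping $\{x,y\}$ gives a minimal colouring in which $y$ has colour $k$ and $x$ is a solo neighbour of $y$. Thus mates of tokens are tokens, and being mates is a symmetric relation.

Say that a vertex is \emph{close} to a token $x$ if it is a mate of $x$ or a mate of a mate of $x$. This relation is also symmetric on tokens, and at most four neighbours of $x$ are close to $x$.

In the next two claims, $\gamma$ is a minimal colouring, $\gamma(x)=k$, and $w$ is a neighbour of $x$ that is not close to $x$. We keep the notation of Claim~\ref{cl:mates}, with the mates named so that $w\in B$. Put $a=\gamma(y)$, $b=\gamma(z)$ and $g=\gamma(w)$, and let $w'\in A$ be the other neighbour of $x$ coloured $g$.

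\begin{claim}\label{cl:triple}
In $\gamma$, three neighbours of $w$ have the same colour from $[k-1]$.
\end{claim}
\begin{poc}
There is an $\{a,g\}$-coloured path from $y$ to $w'$. Otherwise, swapping the $\{a,g\}$-chain of $w'$ would give a minimal colouring in which $w$ is a solo neighbour of $x$, although $w$ is not a mate of $x$. Moreover,
\begin{equation}\label{eq:cut}
\text{every $\{a,g\}$-coloured path from $y$ to $w'$ contains $w$.}
\end{equation}
Indeed, $y$ and $w'$ are non-adjacent, so a shortest such path avoiding $w$ would form an odd hole with $x$. Hence there is an $\{a,g\}$-coloured path $P$ from $w$ to $w'$ that avoids $x$ and $y$.

Now swap $\{x,y\}$. The vertex $w$ is adjacent to $y$ and to its mate $x$, and is not itself a mate of $y$. So $y$ has a second neighbour $w''$ coloured $g$. The preceding argument, with $x$ and $y$ exchanged, gives an $\{a,g\}$-coloured path $P'$ from $w$ to $w''$ that avoids $x$ and $y$. This path has the same colours in $\gamma$.

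If $P$ and $P'$ shared a vertex other than $w$, then together with the edge $yw''$ they would contain a path contradicting~\eqref{eq:cut}. Therefore $y$ and the neighbours of $w$ on $P$ and $P'$ are three distinct vertices, all coloured $a$ in $\gamma$.
\end{poc}

\begin{claim}\label{cl:jump}
There is a minimal colouring in which $w$ has colour $k$ and no colour appears three times on $N(x)$.
\end{claim}
\begin{poc}
We first show that $x$ is the only neighbour of $w$ coloured $k$. Suppose not. As $w$ lies in the triangle $wxy$, the $k-2$ colours of $[k-1]\setminus\{g\}$ occupy at most $2k-6$ neighbours of $w$. One of them appears three times, by Claim~\ref{cl:triple}. So either one of them is absent from $N(w)$, or at least three of them are on solo neighbours, two of which must be non-adjacent. In both cases a pair from $[k-1]\setminus\{g\}$ is loose at $w$. Recolouring $w$ through it gives a minimal colouring in which $w'$ is a solo neighbour of $x$. This is a contradiction, as $w'$ is not a mate of $x$.

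Starting from $\gamma$, perform the following steps.
\begin{enumerate}
\item Swap $\{x,z\}$, so that $x$ has colour $b$ and $z$ has colour $k$.
\item Give $w$ colour $k$. This is possible because $w$ and $z$ both lie in the stable set $B$.
\item Now $y$ and $w'$ are non-adjacent solo neighbours of $x$. Recolour $x$ through $\{a,g\}$, so that $x$ has colour $a$ and both $y$ and $w'$ have colour $g$.
\item Give $z$ colour $b$ again.
\end{enumerate}
The class of colour $k$ has lost $x$ and gained $w$, so the new colouring is minimal. On $N(x)$, only $y$ and $w$ have changed colour. The colour $g$ appears there twice and $k$ once, which proves the claim.
\end{poc}

Suppose that some token $x$ has a neighbour $w$ that is not close to it. By Claim~\ref{cl:jump}, $w$ is a token, and by symmetry $x$ is not close to $w$. The colouring from Claim~\ref{cl:jump} then contradicts Claim~\ref{cl:triple}, applied with the roles of $x$ and $w$ exchanged.

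Hence every neighbour of a token is close to it, and in particular is a token. This forces $2k-4\le4$, so $k=4$. Since $G$ is connected, all its vertices are tokens, and $G$ is $4$-regular.
\end{proof}

\subsection{Choosing the stable set}\label{ssec:stable}

Let $T_{11}$ be the graph on $\mathbb Z_{11}$ in which two vertices are adjacent when their cyclic distance is at least three. We use the following theorem, which builds on the decomposition of Chudnovsky, Robertson, Seymour and Thomas~\cite{CRST}.

\begin{theorem}[Zwols~\cite{Zwo}]\label{thm:zwols}
Every imperfect $K_4$-free odd-hole-free graph has an even pair, has a clique cutset, or is isomorphic to $\overline{C_7}$ or $T_{11}$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Call a stable set $I$ \emph{good} if $G\setminus I$ is $q$-recolourable for every $q$. We prove a stronger statement by induction on $|V(G)|$: for every clique $K$ and every $K'\subseteq K$ with $|K'|\le1$, there is a good set $I$ with $I\cap K=K'$. By Theorem~\ref{thm:zwols}, there are four cases.

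\emph{Case 1: $G$ is perfect.} Take a $3$-colouring of $G$ and a colour class $J$ containing $K'$. Put $I=J\setminus(K\setminus K')$, so that $I\cap K=K'$. Since $|J\cap K|\le1$, the graph $G\setminus I$ is bipartite or becomes bipartite after deleting one vertex. A prism, or an antihole on at least six vertices, contains two disjoint triangles. The antihole on five vertices is an odd hole. So $G\setminus I$ is Artemis, and $I$ is good by Lemma~\ref{lem:artemis}.

\emph{Case 2: $G$ is $\overline{C_7}$ or $T_{11}$.} Put $(n,d)=(7,2)$ or $(11,3)$ respectively. Then $G$ is the graph on $\mathbb Z_n$ joining vertices at cyclic distance at least $d$. Let $I$ consist of $d$ consecutive vertices, chosen to contain $K'$ if $K'\ne\emptyset$ and to avoid $K$ otherwise. The latter is possible because $|K|\le3$ and $\lceil(n-3)/3\rceil=d$.

The complement of $G\setminus I$ is an interval graph, and so is chordal. Thus $G\setminus I$ has no antihole on at least five vertices and no induced pair of disjoint edges. It follows that it has no induced cycle of length at least five. Every prism other than $\overline{C_6}$ contains such a cycle, so $G\setminus I$ is again Artemis.

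\emph{Case 3: $G$ has an even pair $u,w$.} The clique $K$ maps injectively to a clique of $G/uw$. By Lemma~\ref{lem:known}(c) and induction, $G/uw$ has a good set $I'$ meeting the image of $K$ in the image of $K'$. Its preimage $I$ is stable, and $I\cap K=K'$. If $u,w\in I$, then $G\setminus I=(G/uw)\setminus I'$. Otherwise $u,w$ is an even pair of $G\setminus I$, and contracting it gives $(G/uw)\setminus I'$. So $I$ is good, by Lemma~\ref{lem:known}(b).

\emph{Case 4: $G$ has a clique cutset $C$.} Write $G=G_1\cup G_2$, where $G_1,G_2$ are proper induced subgraphs meeting in $C$ and $K\subseteq V(G_1)$. By induction, $G_1$ has a good set $I_1$ with $I_1\cap K=K'$, and $G_2$ has a good set $I_2$ with $I_2\cap C=I_1\cap C$. Then $I_1\cup I_2$ is stable, meets $K$ in $K'$, and is good by Lemma~\ref{lem:known}(d).
\end{proof}

\section{Recolourability of perfect graphs}\label{sec:perfect}

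For larger cliques we do not empty a colour class. We show instead that any stable set can be moved into one. Exchanging a vertex with its unique neighbour in a stable set is a familiar device in Brooks-type arguments; see~\cite{Cat}.

\begin{lemma}\label{lem:pin}
Let $G$ be odd-hole-free, let $k\ge f(G)$, and let $I$ be a stable set. From any $k$-colouring, at most $\sum_{w\in I}(3\deg(w)+1)$ Kempe changes lead to a colouring in which all of $I$ has colour $k$.
\end{lemma}
\begin{proof}
We treat the vertices $w\in I$ in turn. Let $x$ be a neighbour of $w$ coloured $k$, so that $x\notin I$. We show that at most three changes remove colour $k$ from $x$, without removing it from any other vertex or giving it to a neighbour of $w$.

This is immediate if a colour of $[k-1]$ is absent from $N(x)$, or if $x$ has two non-adjacent solo neighbours. Otherwise the solo neighbours of $x$ form a clique $S$ with
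\[
|S|\ge2(k-1)-\deg(x)\ge\omega(x)-1.
\]
Thus $S\cup\{x\}$ is a maximal clique, and some $y\in S$ is not adjacent to $w$, where we allow $y=w$. Apply Lemma~\ref{lem:exchange} to $x$ and $y$, and swap $\{x,y\}$ if it is a Kempe chain. Either outcome is as required.

After at most $\deg(w)$ such rounds, $w$ has no neighbour coloured $k$, and at most one more change gives it colour $k$. No vertex of $I$ ever loses this colour.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put $\chi=\chi(G)$ and $\Delta=\Delta(G)$, so that $\chi+\Delta\le2k-1$. Choose a partition of $V(G)$ into stable sets $I_0,\dots,I_{\chi-1}$ such that each $I_j$ is a maximal stable set of $G_j=G\setminus(I_0\cup\dots\cup I_{j-1})$. We have $\omega(G_j)\le\chi-j$ and $\Delta(G_j)\le\Delta-j$, and therefore $f(G_j)\le k-j$.

Given a $k$-colouring, apply Lemma~\ref{lem:pin} to $G_j$ and $I_j$ with the colours $[k-j]$, for $j=0,1,\dots,\chi-1$ in turn. By maximality, after step $j$ the class of colour $k-j$ is exactly $I_j$. So $G_{j+1}$ uses only the colours $[k-j-1]$, and its Kempe changes are Kempe changes of $G$.

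Every $k$-colouring reaches the same final colouring. Each edge is counted once in the sums given by Lemma~\ref{lem:pin}, so this takes at most $3|E(G)|+|V(G)|$ changes.
\end{proof}

\section{Recolourability of general odd-hole-free graphs}\label{sec:even}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $G$ be a counterexample with the fewest vertices. The hypotheses pass to induced subgraphs, so $G\setminus v$ is $k$-recolourable for every $v$. By Lemma~\ref{lem:known}(a), $G$ is odd-hole-free. Clearly $k\ge2$.

A \emph{state} is a pair $(v,\gamma)$, where $\gamma$ is a $k$-colouring of $G\setminus v$. Let $e$ be a pair of colours that is loose at $v$. By Lemma~\ref{lem:loose}, the vertex $v$ and the vertices with a colour in $e$ induce a bipartite graph. Colour this graph properly with the two colours of $e$, and keep $\gamma$ elsewhere. All colourings of $G$ obtained in this way lie in one Kempe class, which we call the class \emph{given by $e$}. We record three properties.
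\begin{enumerate}
\item[(P1)] If a colour $c$ is absent from $N(v)$, then every loose pair gives the class of the extension of $\gamma$ in which $v$ has colour $c$.
\item[(P2)] Disjoint loose pairs give the same class.
\item[(P3)] If no colour is absent from $N(v)$, then every pair of colours is disjoint from some loose pair formed by the colours of two solo neighbours.
\end{enumerate}
Property (P1) is clear for pairs containing $c$; for any other pair, recolour $v$ through it. For (P2), use Kempe changes within each of the two pairs to clear one of its colours from $N(v)$. Giving $v$ one or the other of the cleared colours yields a member of each class, and these two colourings differ only at $v$. For (P3), there are at least $2k-\deg(v)\ge\omega(v)+2$ solo neighbours. After discarding at most two, too many remain to form a clique with $v$.

Call a state \emph{ambiguous} if two of its loose pairs give different classes.

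\begin{claim}
Some state is ambiguous.
\end{claim}
\begin{poc}
Suppose not, and fix $v$. Every colouring $\gamma$ of $G\setminus v$ has a loose pair, and so determines a single class $[\gamma]$. By (P1), this class contains every extension of $\gamma$.

Let $\gamma'$ arise from $\gamma$ by a Kempe change in colours $c,d$. If a colour outside $\{c,d\}$ is absent from $N(v)$, giving it to $v$ shows that $[\gamma]=[\gamma']$. Otherwise $\gamma$ has a loose pair that is equal to $\{c,d\}$ or, by (P3), disjoint from it. This pair is also loose for $\gamma'$ and gives the same class, so again $[\gamma]=[\gamma']$. As $G\setminus v$ is $k$-recolourable, so is $G$, a contradiction.
\end{poc}

\begin{claim}\label{cl:four}
In an ambiguous state $(v,\gamma)$, there is a set $U$ of four colours such that the loose pairs are exactly the pairs within $U$. The neighbours of $v$ with colours in $U$ are four pairwise non-adjacent solo neighbours.
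\end{claim}
\begin{poc}
By (P1), no colour is absent from $N(v)$. By (P2), two pairs giving different classes intersect, so we may call them $\{1,2\}$ and $\{1,3\}$. By (P3), some loose pair is disjoint from $\{1,2\}$. It must meet $\{1,3\}$, so we may call it $\{3,4\}$. Likewise some loose pair is disjoint from $\{1,3\}$. It must meet both $\{1,2\}$ and $\{3,4\}$, so it is $\{2,4\}$.

Put $U=\{1,2,3,4\}$. A pair not contained in $U$ is disjoint from one of $\{1,2\},\{3,4\}$ and from one of $\{1,3\},\{2,4\}$. By (P2), it is not loose. Applying (P3) to each pair within $U$ now proves the claim.
\end{poc}

Fix an ambiguous state $(v,\gamma)$ with its set $U$. Let $X$ consist of $v$ and all vertices with colours in $U$. Take a neighbour $y\in X$ of $v$, with colour $a$ say. Uncolour $y$ and give $v$ colour $a$, obtaining a state $(y,\gamma')$.

For each $c\in U\setminus\{a\}$, no common neighbour of $v$ and $y$ has colour $c$. So $\{a,c\}$ is loose at $y$. It gives the same class as before, because it defines the same bipartite subgraph. By (P2), these three pairs give all the classes given by the loose pairs of $(v,\gamma)$. Thus $(y,\gamma')$ is ambiguous, with the same sets $U$ and $X$.

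Let $C$ be the component of $G[X]$ containing $v$. Repeating this move, we see from Claim~\ref{cl:four} that every vertex of $C$ has a stable neighbourhood in $C$. So $C$ is triangle-free, hence bipartite, and hence $4$-recolourable. Every class given by a loose pair of $(v,\gamma)$ has a member that agrees with $\gamma$ outside $C$ and uses only colours of $U$ on $C$. Kempe changes of $C$ within $U$ are then Kempe changes of $G$, so all these classes coincide. This contradicts the ambiguity of $(v,\gamma)$.
\end{proof}

\section{Frozen colourings just below the bound}\label{sec:frozen}

A colouring is \emph{frozen} if every two colour classes induce a connected graph. Kempe changes then preserve its partition into colour classes. The examples in~\cite{DLLPT} are the complements of the line graphs of $K_{3,k}$. We lower the degree by starting from sparser bipartite graphs.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
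Let $r=k-\binom m2$, so that $r=0$ unless $m=3$. Let $F_1,\dots,F_k$ list every two-element subset of $[m]$ once, followed by $r$ copies of $[m]$. The vertices of $G$ are the pairs $(i,j)$ with $i\in F_j$. Two vertices are adjacent when they differ in both coordinates. Thus $G$ is the complement of the line graph of a bipartite graph, and is perfect.

Colouring by the first coordinate shows that $\omega(G)\le m$. Pairing each $i$ with the set $\{i,i+1\}$, taken modulo $m$, gives a clique of size $m$. Every $i$ lies in $m-1+r$ of the sets, so $(i,j)$ has degree $(m-1)(m-1+r)-(|F_j|-1)$. Hence
\[
\Delta(G)=(m-1)(m-1+r)-1=2k-m,
\]
where the last equality holds both for $r=0$ and for $m=3$.

Now colour by the second coordinate. Any two colour classes induce a path on four or five vertices, or a cycle on four or six vertices. So this $k$-colouring is frozen. Colouring by the first coordinate uses $m\le k$ colours and gives a different partition. Therefore $G$ is not $k$-recolourable.
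\end{proof}

\end{document}
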